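# A short proof of the Franke–Saigo limit theorem via Tanaka's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franke and Saigo proved a functional limit theorem for a stable random scenery observed along a random walk with heavy-tailed resistances. We give a short proof for the full range of parameters. After a Brownian time change, Tanaka's formula expresses the accumulated scenery through the partial sums of the scenery, and dominated convergence gives convergence of the whole path. No tightness argument, truncation or moment estimate is needed. The same proof applies to dependent environments and sceneries.

## 1. Introduction

### The theorem

Let $\lambda=(\lambda_j)_{j\in\mathbb Z}$ be positive random variables (the environment) and $\xi=(\xi(j))_{j\in\mathbb Z}$ real random variables (the scenery). Given $(\lambda,\xi)$, let $X$ be the continuous-time walk on $\mathbb Z$ that starts at $0$ and crosses the edge $\{j,j+1\}$, in either direction, at rate $\lambda_j$. Define two-sided partial sums by
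$$S(0)=Q(0)=0,\qquad S(j+1)-S(j)=1/\lambda_j,\qquad Q(j+1)-Q(j)=\xi(j).$$
For constants $a_n,b_n>0$, put
$$W_n(x)=\frac{S(\lfloor nx\rfloor)}{a_n},\qquad Z_n(x)=\frac{Q(\lfloor nx\rfloor)}{b_n},\qquad \Xi_n(t)=\frac1{a_nb_n}\int_0^{na_nt}\xi(X(s))\,ds .$$

Franke and Saigo [4] assume normal attraction to stable laws:

**(FS)** The sequences $\lambda$ and $\xi$ are i.i.d. and independent of each other. For some $\alpha\in(0,1)$, $n^{-1/\alpha}S(n)$ converges in law to a one-sided $\alpha$-stable law $\vartheta_\alpha$. For some $\beta\in(0,2]$, $n^{-1/\beta}Q(n)$ converges in law to the stable law $\vartheta_\beta$ with characteristic function $e^{-\Psi}$, where $\Psi(\theta)=|\theta|^\beta(c_1+ic_2\operatorname{sgn}\theta)$.

In [4] independence is stated for $\xi$ and $X$, which gives the same law for $\Xi_n$. A bound on truncated means is also assumed there when $\beta=1$. We do not use it.

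Under (FS), let $W$ and $Z$ be independent two-sided càdlàg Lévy processes that vanish at $0$, with $W(1)\sim\vartheta_\alpha$ and $Z(1)\sim\vartheta_\beta$. Let $B$ be a standard Brownian motion independent of $(W,Z)$, with local time $L(u,y)$ normalized as in (3) below. For nondecreasing $F$, write $F^{-1}(y)=\inf\{x:F(x)>y\}$. Set
$$V(u)=\int_{\mathbb R}L(u,W(x))\,dx,\qquad \tau=V^{-1},\qquad L_*(t,x)=L(\tau(t),W(x)). \tag{1}$$
We check in Section 2 that $L_*$ is the local time of the Kawazu–Kesten process $X_*(t)=W^{-1}(B_{\tau(t)})$.

**Theorem 1 (Franke–Saigo).** *Assume (FS). Take $a_n=n^{1/\alpha}$ and $b_n=n^{1/\beta}$, so that*
$$\Xi_n(t)=n^{-\kappa}\int_0^{n^{(1+\alpha)/\alpha}t}\xi(X(s))\,ds,\qquad \kappa=\frac1\alpha+\frac1\beta .$$
*Then $\Xi_n$ converges in law in $C[0,\infty)$, hence also in the Skorokhod topology, to a continuous version of*
$$\Xi_*(t)=\int_{\mathbb R}L_*(t,x)\,dZ(x).$$
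*The limit is self-similar with exponent $\mu=1-\frac{\alpha}{\alpha+1}+\frac{\alpha}{(\alpha+1)\beta}$.*

In [4] this integral is split at $0$ and written with left limits. That gives the same random variable, because the integrand is independent of $Z$ and has only countably many jumps.

### Previous work

Random walks in random scenery go back to Kesten and Spitzer [9] and Borodin [1]. Kawazu and Kesten [8] found the scaling limit $X_*$ of $X$, using the representation of birth–death chains as time-changed Brownian motions (see Stone [13]).

The only proof of Theorem 1 that I know is the original one, in the 33-page paper [4]. It follows the scheme of [9]. It proves convergence of sums of $\beta$-th powers of occupation times, and deduces finite-dimensional convergence by characteristic functions. It then proves tightness by truncating the scenery and estimating second moments.

Dombry and Guillotin-Plantard [3] give a general framework for the finite-dimensional part of such theorems. It requires $L^p$-convergence of the local times of the walk, and it treats i.i.d. sceneries with $1<\beta\le2$.

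Our main tool, the functional $I[f]$ of Section 3.2, comes from the Bouleau–Yor formula [2]; see also Yamada [15]. Iftimie, Pardoux and Piatnitski [6] used an Itô formula of this kind for a uniformly elliptic diffusion in a bounded mixing potential. Guillotin-Plantard, Hu and Schapira [5] used the continuity of $I[f]$ in $f$ to study Brownian motion in Brownian scenery.

### What is new

We apply $I$ to the step function $Z_n\circ W_n^{-1}$, keeping the same Brownian motion for all $n$. The scenery then enters only through the path $Z_n$, and its heavy tails play no role. One lemma (Lemma 4) gives convergence of paths, continuity of the limit, and the Riemann sums that identify the limit. All $\beta\in(0,2]$ are treated at once. We use no result of [4] and none of the limit theorems of [8], [9] or [13].

The argument proves the following more general statement, which to my knowledge is new. Here $D(\mathbb R)$ is the space of càdlàg functions with the $J_1$ topology, and *ucp* means uniformly on compact time intervals, in probability.

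**Theorem 2.** *Let $(\lambda,\xi)$ have any joint law such that $S(j)\to\pm\infty$ a.s. as $j\to\pm\infty$. Suppose that $(W_n,Z_n)$ converges in law in $D(\mathbb R)\times D(\mathbb R)$ to a pair $(W,Z)$ such that, almost surely,*

- *$W$ is strictly increasing and $W(\pm\infty)=\pm\infty$;*
- *$W$ and $Z$ have no common discontinuity.*

*Define $L_*$ by (1), with $B$ independent of $(W,Z)$. Then the Riemann sums*
$$\sum_{j\in\mathbb Z}L_*\big(t,\tfrac jn\big)\Big(Z\big(\tfrac{j+1}n\big)-Z\big(\tfrac jn\big)\Big) \tag{2}$$
*converge ucp to a continuous process $\Xi_*$, and $\Xi_n$ converges in law to $\Xi_*$ in $C[0,\infty)$.*

## 2. Standard facts

Random objects independent of $B$ are included in the time-zero $\sigma$-field of its filtration. Besides basic Itô calculus, we use the following facts.

**(a) Local time** [7, §3.6]. The field $L$ is jointly continuous. For each $y$, the function $L(\cdot,y)$ is nondecreasing from $0$ to $\infty$, and $L(du,y)$ is carried by $\{u:B_u=y\}$. Tanaka's formula reads
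$$L(u,y)=(B_u-y)^+-(-y)^+-\int_0^u\mathbf 1_{\{B_s\ge y\}}\,dB_s . \tag{3}$$
Thus the occupation density of $B$ is $2L$. The normalization is left implicit in [4]. The proof of Lemma 3 shows that this one matches the jump rates of $X$.

**(b) Itô integrals** [7, Proposition 3.2.26]. If the processes $H_n$ are progressively measurable and $\int_0^uH_n(s)^2ds\to0$ a.s. for every $u$, then $\int_0^\cdot H_n\,dB\to0$ ucp.

**(c) Skorokhod space** [11, 14]. The space $D(\mathbb R)$ is Polish, so convergence in law can be realized as almost sure convergence. If $z_n\to z$ in $D(\mathbb R)$, then the $z_n$ are uniformly bounded on each bounded interval. Moreover, $z_n(x_n)\to z(x)$ whenever $x_n\to x$ and $z$ is continuous at $x$.

**(d) Sums of i.i.d. variables** [12]. If normalized sums of i.i.d. variables converge in law, then their partial-sum processes converge in the $J_1$ topology to the corresponding Lévy process.

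**(e) Stable integrals** [10, Chapter 3]. For the Lévy process $Z$ of Theorem 1 and a deterministic bounded Borel function $h$ with compact support,
$$\mathbb E\exp\Big(i\int h\,dZ\Big)=\exp\Big(-\int\Psi(h(x))\,dx\Big).$$

We also record a consequence of (a). Let $w$ be càdlàg and nondecreasing, with $w(\pm\infty)=\pm\infty$. The clock $V_w(u)=\int L(u,w(x))\,dx$ is continuous and nondecreasing from $0$ to $\infty$. So $\tau_w=V_w^{-1}$ is càdlàg and $V_w(\tau_w(t))=t$. For Borel $\phi\ge0$, the substitution $s=V_w(u)$ and Fubini's theorem give
$$\int_0^t\phi(B_{\tau_w(s)})\,ds=\int_0^{\tau_w(t)}\phi(B_u)\,dV_w(u)=\int_{\mathbb R}\phi(w(x))\,L(\tau_w(t),w(x))\,dx . \tag{4}$$
Take $w=W$ and $\phi=h\circ W^{-1}$. Since $W^{-1}(W(x))=x$, we get $\int_0^th(X_*(s))\,ds=\int h(x)L_*(t,x)\,dx$. Hence $L_*$ is the local time of $X_*$.

## 3. Proof of Theorem 2

For $w$ as above and any function $z$, define
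$$R_n[w,z](u)=\sum_{j\in\mathbb Z}L\big(u,w(\tfrac jn)\big)\Big(z\big(\tfrac{j+1}n\big)-z\big(\tfrac jn\big)\Big).$$
On a bounded time interval only finitely many terms are nonzero. With $B$ independent of $(W_n,Z_n)$, put
$$A_n=R_n[W_n,Z_n],\qquad V_n=V_{W_n},\qquad \tau_n=V_n^{-1}.$$

### 3.1. An exact representation

This step is the classical embedding of a birth–death chain in Brownian motion [13]. We include a proof.

**Lemma 3.** *The processes $\Xi_n$ and $A_n\circ\tau_n$ have the same law.*

*Proof.* Condition on $(\lambda,\xi)$ and call the points $y_j=W_n(j/n)$ sites. Then $V_n=\frac1n\sum_jL(\cdot,y_j)$. Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which $B$ visits a site other than $B_{\sigma_k}$. Between these times $V_n$ grows only when $B$ is at $B_{\sigma_k}$. Therefore $B_{\tau_n(t)}=B_{\sigma_k}$ for $V_n(\sigma_k)\le t<V_n(\sigma_{k+1})$. These intervals cover $[0,\infty)$.

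By the strong Markov property, it suffices to compute the law of one step. Translate the current site to $0$, and let its neighbours be $d_+$ and $-d_-$. For $\theta>0$, put
$$p_\pm=\mathbb E\big[e^{-\theta L(\sigma_1,0)};\,B_{\sigma_1}=\pm d_\pm\big].$$
By (3) and the product rule, the two processes $(1+\theta B_u^\pm)e^{-\theta L(u,0)}$ are local martingales. They are bounded up to time $\sigma_1$, so optional stopping gives $p_++p_-+\theta d_\pm p_\pm=1$. Hence
$$p_\pm=\frac{1/d_\pm}{\theta+1/d_++1/d_-}.$$
This is the law of a race between two independent exponential clocks with rates $1/d_\pm$. The holding time is $L(\sigma_1,0)/n$, so the jump rates of $B\circ\tau_n$ are $n/d_\pm$.

Since $n/(y_{j+1}-y_j)=na_n\lambda_j$, we may realize the walk by $y_{X(na_nt)}=B_{\tau_n(t)}$. By (4), this process spends time $\frac1nL(\tau_n(t),y_j)$ at $y_j$ during $[0,t]$. Thus
$$\Xi_n(t)=\frac n{b_n}\int_0^t\xi(X(na_ns))\,ds=\sum_j\frac{\xi(j)}{b_n}\,L(\tau_n(t),y_j)=A_n(\tau_n(t)).\qquad\square$$

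The law of $A_n\circ\tau_n$ depends only on the law of $(W_n,Z_n)$. By (c), we may therefore assume from now on that
$$(W_n,Z_n)\to(W,Z)\quad\text{almost surely},$$
with a single Brownian motion $B$ independent of all these processes.

### 3.2. The key lemma

For a locally bounded Borel function $f$, possibly random but independent of $B$, define the continuous process
$$I[f](u)=\int_0^{B_u}f(y)\,dy-\int_0^uf(B_s)\,dB_s .$$
The map $I$ is linear and vanishes on constants. Tanaka's formula (3) says that $I[\mathbf 1_{[y,\infty)}]=L(\cdot,y)$. So if $f$ is a right-continuous step function with jumps $\gamma_j$ at a locally finite set of points $y_j$, then
$$I[f]=\sum_j\gamma_j\,L(\cdot,y_j). \tag{5}$$
Indeed, after conditioning on $f$ and stopping $B$ when it leaves a bounded interval, this is a finite linear combination of instances of (3).

**Lemma 4.** *Both $R_n[W_n,Z_n]$ and $R_n[W,Z]$ converge ucp to $A:=I[Z\circ W^{-1}]$.*

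*Proof.* Let $(w_n,z_n)$ denote either the sequence $(W_n,Z_n)$ or the constant sequence $(W,Z)$. Put
$$g_n(y)=\min\{x\in\tfrac1n\mathbb Z:w_n(x)>y\},\qquad f_n=z_n\circ g_n,\qquad f=Z\circ W^{-1}.$$
The function $f_n$ equals $z_n(\frac{j+1}n)$ on $[w_n(\frac jn),w_n(\frac{j+1}n))$. Its jump at $w_n(\frac jn)$ is therefore $z_n(\frac{j+1}n)-z_n(\frac jn)$, and (5) gives
$$R_n[w_n,z_n]=I[f_n].$$

Fix $y$, and let $x'<W^{-1}(y)<x''$ with $W$ continuous at $x'$ and $x''$. As $W$ is strictly increasing, $W(x')<y<W(x'')$. For large $n$ we then have $w_n(x')<y<w_n(x'')$, and so $x'\le g_n(y)\le x''+1/n$. Hence $g_n(y)\to W^{-1}(y)$ for every $y$.

The $g_n$ are monotone, so they are uniformly bounded on each bounded interval. By (c), so are the $f_n$. Also by (c), $f_n(y)\to f(y)$ unless $Z$ jumps at $x=W^{-1}(y)$. In that case $W$ is continuous at $x$, which forces $y=W(x)$. So there are only countably many exceptional $y$.

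On $[0,u]$ the path $B$ is bounded and spends zero time in any countable set. Dominated convergence now gives, almost surely,
$$\sup_{s\le u}\Big|\int_0^{B_s}(f_n-f)(y)\,dy\Big|\to0,\qquad \int_0^u(f_n-f)^2(B_s)\,ds\to0 .$$
By (b), $I[f_n]\to I[f]$ ucp. $\square$

### 3.3. Undoing the time change

*The clocks converge.* Fix $u$. The function $L(u,\cdot)$ is continuous with compact support, and $W_n\to W$ outside a countable set. Since the $W_n$ are monotone and $W(\pm\infty)=\pm\infty$, the functions $L(u,W_n(\cdot))$ vanish outside a fixed bounded interval for large $n$. Dominated convergence gives $V_n(u)\to V(u)$. The $V_n$ are monotone and $V$ is continuous, so
$$V_n\to V\quad\text{locally uniformly, almost surely.} \tag{6}$$

*The process $A$ is constant wherever $V$ is.* Suppose that $u<v$ and $V(u)=V(v)$. The function $x\mapsto L(v,W(x))-L(u,W(x))$ is nonnegative and right-continuous, and has integral zero. It therefore vanishes identically, and $R_n[W,Z](u)=R_n[W,Z](v)$ for all $n$. By Lemma 4, a subsequence of $R_n[W,Z]$ converges to $A$ locally uniformly, almost surely. So, almost surely, for all $u$ and $v$,
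$$V(u)=V(v)\ \Longrightarrow\ A(u)=A(v). \tag{7}$$

Define $\Xi_*=A\circ\tau$. Since $V(\tau(t-))=V(\tau(t))=t$, (7) shows that $\Xi_*$ is continuous. Since $V(\tau(V(u)))=V(u)$, it also shows that $A=\Xi_*\circ V$. The sums (2) equal $R_n[W,Z](\tau(t))$, so they converge ucp to $\Xi_*$ by Lemma 4.

*Conclusion.* Fix $T$ and let $U=\tau(T+1)$, a finite random time. By (6), $V_n(U)\to T+1$, so $\tau_n(T)\le U$ for all large $n$. For such $n$, write $u=\tau_n(t)$, so that $t=V_n(u)$. Using $A=\Xi_*\circ V$, we obtain
$$\sup_{t\le T}\big|A_n(\tau_n(t))-\Xi_*(t)\big|\le\sup_{u\le U}\big|A_n(u)-A(u)\big|+\sup_{u\le U}\big|\Xi_*(V(u))-\Xi_*(V_n(u))\big| .$$
The first term tends to $0$ in probability by Lemma 4. The second tends to $0$ almost surely by (6) and the continuity of $\Xi_*$. Thus $A_n\circ\tau_n\to\Xi_*$ ucp, and Lemma 3 completes the proof of Theorem 2. $\square$

## 4. Proof of Theorem 1

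*Convergence.* Under (FS), $S(j)\to\pm\infty$ almost surely. By (d) and independence, $(W_n,Z_n)$ converges in law to the pair of independent Lévy processes $(W,Z)$. The stable subordinator $W$ is strictly increasing and unbounded in both directions. It has countably many jumps, while $Z$ is independent of $W$ and a.s. continuous at any fixed point. So they have no common jump, and Theorem 2 applies.

*Identification of the limit.* Fix $t$ and condition on $(B,W)$. Then $h=L_*(t,\cdot)$ is a deterministic bounded càdlàg function with compact support. The sum (2) equals $\int h_n\,dZ$, where $h_n(x)=h(\lfloor nx\rfloor/n)$. By dominated convergence, $\int|h_n-h|^\beta dx\to0$. By (e), $\int(h_n-h)\,dZ\to0$ in probability. Hence $\Xi_*(t)=\int L_*(t,x)\,dZ(x)$ almost surely.

*Self-similarity.* For positive integers $m$ and $n$, we have $\Xi_{mn}(t)=m^{-\kappa}\,\Xi_n(m^{(1+\alpha)/\alpha}t)$. Letting $n\to\infty$ gives
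$$\Xi_*(\cdot)\overset{d}{=}m^{-\kappa}\,\Xi_*\big(m^{(1+\alpha)/\alpha}\,\cdot\big).$$
The real numbers $m>0$ with this property form a multiplicative group, which is closed because $\Xi_*$ is continuous. This group contains the positive integers, so it is all of $(0,\infty)$. Therefore $\Xi_*$ is self-similar with exponent $\kappa\alpha/(1+\alpha)=\mu$. $\square$

## 5. Two further cases of Theorem 2

1. **General domains of attraction.** In (FS), replace $n^{1/\alpha}$ and $n^{1/\beta}$ by any $a_n$ and $b_n$ for which $S(n)/a_n$ and $Q(n)/b_n$ converge in law to $\vartheta_\alpha$ and $\vartheta_\beta$. Fact (d) still applies, so $\Xi_n$ has the same limit. This covers the slowly varying correction to $a_n$ that is mentioned without proof in [4].

2. **Dependent sceneries.** Let $\lambda$ be stationary and ergodic with $c=\mathbb E[1/\lambda_0]<\infty$, and take $a_n=cn$. By the ergodic theorem, $W_n$ converges to the deterministic continuous function $W(x)=x$. Theorem 2 then applies to every scenery for which $Z_n$ converges in law in $D(\mathbb R)$, even one that depends on the environment.
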